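\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\begin{center}
{\bf A Sharp Lower Bound for the Discrete Fourier Spectrum of a Chaotic Time Series, and Optimal Detection of the Order-Chaos Transition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Abstract}
\end{center}
This paper determines how small the Discrete Fourier Transform (DFT) of a chaotic time series can be. For the equation $x_{n+1}=rx_n(1-x_n)$, a Lyapunov exponent of at least $\lambda$ forces the normalized mean amplitude of the DFT above a constant multiple of
\[
F(\lambda)=\sqrt{\lambda}\,\exp\bigl(-2(\ln 2)^2/\lambda\bigr).
\]
The bound holds for every $r$ and every record length $N$, outside a set of initial conditions of measure at most $32Ne^{-\lambda^2N}$, and it extends to all $C^2$ unimodal maps. In the logistic family it is optimal up to the constant. It follows that $F(\lambda)$ is the exact order of the largest worst-case measurement error under which any method can separate such chaos from periodic motion, and that a threshold on the mean DFT amplitude attains this order.

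\section{Introduction}

A basic task in time series analysis is to decide, from a record $x_0,\dots,x_{N-1}$, whether the system that produced it is ordered or chaotic. The reference quantity is the largest Lyapunov exponent $\lambda_1$. Estimating it from data usually requires a reconstruction of the phase space, whereas the amplitude spectrum requires one Fast Fourier Transform (FFT). Fadragas, Orozco-Morales and Lorenzo-Ginori \cite{FOL} compared the two on 120 logistic series of 1024 points. They observed that the spectrum becomes irregular near $r=3.57$, where $\lambda_1$ becomes positive, and recommended the DFT as a qualitative complement to nonlinear methods. Earlier, Huberman and Zisook \cite{HZ} and Farmer \cite{Farmer} had derived heuristic scaling laws for the broadband noise near that parameter.

The closest rigorous results are due to Gottwald and Melbourne. They showed that, for large classes of nonuniformly expanding maps and typical observables, the power spectrum is bounded away from zero \cite{MG08,GM16}. They also proved that their $0$--$1$ test is correct for almost every logistic parameter \cite{GM09}. These theorems concern infinitely long records and use a statistical description of the map, which in the logistic case comes from the Collet--Eckmann condition. They do not say how high the spectrum must be for a given $\lambda_1$.

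Two other lines of work are related. The $\ell^1$ norm of the DFT has been studied as a measure of complexity of general signals \cite{FR}, and covering numbers of the corresponding classes are estimated in \cite{IHKV}. Burguet, Liao and Yang \cite{BLY} bounded the entropy that a multimodal map with derivative bound $L$ can produce below a scale $\varepsilon$ by a quantity of the form $\ln2\,\ln L/|\ln\varepsilon|$. The exponential factor in $F$ has the same origin as their bound.

The aim of this work is to find the exact relation between the exponent and the least possible height of the spectrum, and to decide whether any other method can detect weaker chaos than the DFT does.

We prove a lower bound for the mean DFT amplitude at finite $N$, with no hypothesis on invariant measures, mixing or the critical orbit (Theorem~\ref{floor}). We show that narrow windows near $r=4$ attain it up to a constant (Theorem~\ref{sharp}). Together these results show that the DFT test is optimal among all tests, up to a constant factor in the tolerated error (Theorem~\ref{noise}). The method is to count the backward orbits that have a small spectrum, by means of a martingale on the tree of preimages. No numerical computation is used.

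\section{Methods and Materials}

\subsection{The set of time series}

Let $f:[0,1]\to[0,1]$ be a $C^2$ map with a point $c\in(0,1)$ such that $f'(c)=0$ and $f$ is strictly monotone on $[0,c]$ and on $[c,1]$. Fix $L\ge2$ and $K>0$ with
\[
|f'|\le L,\qquad |f''|\le K .
\]
An initial condition $x_0$ produces the series $x=(x_n)$, where $x_n=f^n(x_0)$. The logistic maps $f_r(x)=rx(1-x)$, $0<r\le4$, all belong to this class with $c=1/2$, $L=4$ and $K=8$. We write
\[
F_L(\lambda)=\sqrt\lambda\,L^{-(\ln2)/\lambda},\qquad F=F_4 .
\]
Lebesgue measure is denoted by $\Leb$, and ``almost every'' refers to it.

\subsection{The Lyapunov exponent and returns to the critical point}

The exponent of a record of length $N$ is
\[
\Lambda_N(x_0)=\frac1N\ln|(f^N)'(x_0)| .
\]
Theorem~\ref{floor} involves only this quantity. For the statements about $N\to\infty$ we use four known facts on the logistic family. A parameter is called \emph{ordered} if $f_r$ has a cycle with multiplier of modulus less than one.

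\begin{itemize}
\item[(F1)] For each $r$, $\limsup_N\Lambda_N(x_0)$ has the same value $\lambda_1(r)$ for almost every $x_0$. This value is positive if and only if $f_r$ has an absolutely continuous invariant probability (acip). In that case $\Lambda_N\to\lambda_1(r)$ almost everywhere (Keller \cite{Keller}; see \cite[Ch.~V]{dMvS}).
\item[(F2)] If $r$ is ordered, almost every orbit converges to the attracting cycle \cite{dMvS}.
\item[(F3)] Almost every $r$ is ordered or has an acip (Lyubich \cite{Lyubich}).
\item[(F4)] Let $r_\infty=3.5699\ldots$ be the limit of the period-doubling cascade. For $r\le r_\infty$, each orbit either converges to a cycle or, for every $m$, eventually enters a cycle of $2^m$ intervals with disjoint interiors. The band-merging parameters decrease to $r_\infty$ and have an acip \cite{dMvS,Mis}.
\end{itemize}

We say that $x_0$ is \emph{$m$-expanding} if $|(f^{m-n})'(x_n)|>1$ for all $0\le n<m$. For such a point and $n<m$ we have $x_n\ne c$, and we define the \emph{depth} $\tau_n$ by
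\begin{equation}\label{depth}
|x_n-c|=\frac{L^{-\tau_n}}{6K}.
\end{equation}
The first lemma is the familiar observation that two deep returns cannot be close in time; compare \cite{BLY}.

\begin{lemma}\label{gap}
If $x_0$ is $m$-expanding and $0\le n<n'<m$, then $n'-n>\min(\tau_n,\tau_{n'})$.
\end{lemma}

\begin{proof}
Put $g=n'-n$ and $\delta=\max(|x_n-c|,|x_{n'}-c|)$. If the claim fails, then $6K\delta L^g\le1$. On $U=[c-3\delta,c+3\delta]\cap[0,1]$ we have $|f'|\le3K\delta$, so $|(f^j)'|\le3K\delta L^{j-1}\le1/2$ for $1\le j\le g$. For $u\in U$,
\[
|f^g(u)-c|\le\tfrac12|u-x_n|+|x_{n'}-c|\le3\delta .
\]
Thus $f^g(U)\subset U$, and therefore $|(f^j)'|\le1/2$ on $U$ for all $j\ge1$. Taking $j=m-n$ at the point $x_n$ gives a contradiction.
\end{proof}

We shall use the triangular window
\[
w(t)=\max\bigl(0,\,1-|2t/N-1|\bigr),\qquad w_n=w(n).
\]
The next lemma bounds a smoothed count of the returns of depth about $p$. Its error term, of order $N/p^2$, is what makes the final bound sharp.

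\begin{lemma}\label{sum}
Let $p\ge128$ be real, let $1\le m\le N$, and let $x_0$ be $m$-expanding. Put
\[
\varphi_n=\log_2\Bigl(1+\exp\bigl(-w_n^2L^{2(p-\tau_n)}/p\bigr)\Bigr).
\]
Then $\displaystyle\sum_{n<m}\varphi_n\le \frac Np+\frac{9N}{p^2}+5$.
\end{lemma}

\begin{proof}
Write $\ell_n=\log_L(1/w_n)\in[0,\infty]$ and $\Phi(s)=\log_2(1+\exp(-L^{2s}/p))$. Then $\varphi_n=\Phi(p-\tau_n-\ell_n)\le1$.

The function $\log_2(1+e^{-t})$ is convex and decreasing, and is less than $1/2$ at $t=1$. Hence it is at most $\max(1/2,1-t/2)$ for $t\ge0$. Since $L^{2s}\ge4^s\ge4s-2$ for $s\ge0$, we obtain
\begin{equation}\label{Phi}
\Phi(s)\le1-\frac{2s^+-1}{p}\qquad(s\le p/4),
\end{equation}
where $s^+=\max(s,0)$.

Call $n<m$ a \emph{visit} if $\tau_n\ge3p/4$, and let $\nu$ be the number of visits. For a visit put $j_n=(p-\tau_n)^+\le p/4$. By (\ref{Phi}) and $\varphi_n\le1$,
\begin{equation}\label{visit}
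\varphi_n\le\Bigl(1-\frac{2j_n}p\Bigr)+\frac1p+\min\Bigl(\frac{2\ell_n}p,1\Bigr).
\end{equation}
We sum the three terms over the visits.

By Lemma~\ref{gap}, consecutive visits $n<n'$ satisfy $n'-n>p-j_n-j_{n'}$. Adding these inequalities gives $(\nu-1)p-2\sum j_n\le N$. So the first term sums to at most $N/p+1$.

Visits are more than $p/2$ apart. Hence $\nu\le2N/p+1$, and the second term sums to at most $2N/p^2+1$.

The times with $\ell_n>u$ lie in two intervals, each of length at most $2^{-u}N/2$. They therefore include at most $2^{1-u}N/p+2$ visits. So the third term sums to at most
\[
\frac2p\int_0^{p/2}\Bigl(\frac{2^{1-u}N}p+2\Bigr)du\le\frac{6N}{p^2}+2 .
\]

It remains to treat the times that are not visits. At most $2^{-p/8}N+1$ of them have $\ell_n>p/8$. The others have $p-\tau_n-\ell_n>p/8$, so $\varphi_n\le\exp(-2^{p/4}/p)/\ln2$. For $p\ge128$ we have $2^{p/8}\ge2p^2$, and these two groups together contribute at most $N/p^2+1$. Adding the four bounds proves the lemma.
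\end{proof}

\subsection{The DFT representation: mean amplitude of the spectrum}

For a real sequence $x$, let
\[
X_k=\sum_{n=0}^{N-1}x_ne^{-in\omega_k},\qquad\omega_k=\frac{2\pi k}N .
\]
Our statistic is the normalized mean amplitude
\[
W_N(x)=\frac1N\sum_{k=0}^{N-1}\frac{|X_k|}{\sqrt N}.
\]
It is a seminorm in $x$. By the Cauchy--Schwarz inequality and Parseval's identity, $W_N(x)\le(N^{-1}\sum_{n<N}x_n^2)^{1/2}$. Hence, with
\[
\|x\|=\limsup_{N\to\infty}\Bigl(\frac1N\sum_{n<N}x_n^2\Bigr)^{1/2},
\]
we have
\begin{equation}\label{stable}
\limsup_{N\to\infty}|W_N(x)-W_N(y)|\le\|x-y\| .
\end{equation}
A periodic sequence is a finite sum of exponentials $e^{in\theta}$. For each of these, $|X_k|\le\min(N,\pi/\mathrm{dist}(\theta-\omega_k,2\pi\mathbb Z))$, so $\sum_k|X_k|=O(N\ln N)$. With (\ref{stable}) this gives
\begin{equation}\label{periodic}
\limsup_{N\to\infty}W_N(x)\le\|x-y\|\qquad\text{for every periodic }y .
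\end{equation}

To treat frequency bands we also allow weights. Write $\langle g\rangle=\frac1{2\pi}\int_0^{2\pi}g(\omega)\,d\omega$. A \emph{weight} is a positive continuous $2\pi$-periodic function $\rho$ with $\langle\ln\rho\rangle=0$. We put
\[
W_N^\rho(x)=N^{-3/2}\sum_{k=0}^{N-1}\rho(\omega_k)|X_k| .
\]
The Fej\'er densities $\kappa_N(\xi)=2(1-\cos(N\xi/2))/(\pi N\xi^2)$ are probability densities on $\mathbb R$ that concentrate at $0$. So there is $N_\rho$ such that
\[
\int_{\mathbb R}\rho(\omega+\xi)\kappa_N(\xi)\,d\xi\le2\rho(\omega)\qquad\text{for all $\omega$ and all }N\ge N_\rho .
\]
For $\rho\equiv1$ we take $N_\rho=1$.

\begin{lemma}\label{taper}
Let $Y(\omega)=\sum_{n<N}w_nx_ne^{-in\omega}$. If $N\ge N_\rho$, then $\langle\rho|Y|\rangle\le2\sqrt N\,W_N^\rho(x)$.
\end{lemma}

\begin{proof}
Let $\hat w(\omega)=\sum_nw_ne^{-in\omega}$. The inversion formula gives $Y(\omega)=N^{-1}\sum_kX_k\hat w(\omega-\omega_k)$. The Fourier transform of $w(t)$ has modulus $2\pi\kappa_N$. By Poisson summation, $|\hat w(\omega)|\le2\pi\sum_{j\in\mathbb Z}\kappa_N(\omega+2\pi j)$. Therefore $\langle\rho\,|\hat w(\cdot-\omega_k)|\rangle\le2\rho(\omega_k)$, and it remains to sum over $k$.
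\end{proof}

\subsection{Counting the time series with a small spectrum}

We need Burkholder's weak-type inequality \cite{Burk}; the best constant is in \cite{Cox}. If a finite real martingale has last term $Y$, and $S$ is the square root of the sum of its squared increments, then $P(S>t)\le3\,\E|Y|/t$ for $t>0$.

For a complex martingale, apply this to the real and imaginary parts at level $t/\sqrt2$. This gives $P(S>t)\le6\,\E|Y|/t$. Integrating the tail,
\begin{equation}\label{burk}
\E\ln S\le\ln(6\,\E|Y|)+\int_0^\infty e^{-u}du=\ln(6e\,\E|Y|).
\end{equation}

The proof of the next lemma borrows two ideas. The function $V$ is a weighted form of Littlestone's dimension, and Step~1 adapts his mistake-bound argument \cite{Little}; see \cite{RST} for the connection between such dimensions and martingales. The subharmonicity argument in Step~3 is the one behind the Szeg\H o--Kolmogorov prediction formula \cite{GS}.

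\begin{lemma}\label{tree}
Let $N\ge N_\rho$, $1\le m\le N$ and $z\in[0,1]$. Let $\mathcal A\subset f^{-m}(z)$ be a nonempty set of initial conditions, all satisfying $W^\rho_N(x)\le\varepsilon$. Then for every $\beta>0$,
\[
\ln|\mathcal A|\le144e^2\beta N\varepsilon^2+\max_{x_0\in\mathcal A}\sum_{n<m}\ln\Bigl(1+e^{-\beta w_n^2|x_n-c|^2/4}\Bigr).
\]
\end{lemma}

\begin{proof}
Form the tree whose vertices at level $n$, $0\le n\le m$, are the points of $f^n(\mathcal A)$. The children of a vertex at level $n+1$ are its preimages at level $n$. The root is $z$, and the leaves are the points of $\mathcal A$.

A vertex has at most two children. If it has two, $u<v$ at level $n$, we call it a \emph{fork} and give it the size $b=w_n(v-u)/2$. Since $u\le c\le v$, an orbit passing through the fork satisfies
\begin{equation}\label{size}
b\ge w_n|x_n-c|/2 .
\end{equation}
Define $V=0$ at the leaves. A vertex with one child inherits the value of that child. At a fork whose children have values $V'\ge V''$, set
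\[
V=\max(V',\,b^2+V'').
\]
Let $V_*$ be the value at the root.

\emph{Step 1: $V_*$ controls the number of leaves.} At each fork, call the child with value $V''$ \emph{minor}, breaking ties arbitrarily. The value never increases along a descending path, and it drops by at least $b^2$ at a step to a minor child. So on each path the sum of $b^2$ over such steps is at most $V_*$.

Descend from the root at random, taking the minor child with probability $e^{-\beta b^2}/(1+e^{-\beta b^2})$. Each leaf is reached with probability at least $e^{-\beta V_*}\prod(1+e^{-\beta b^2})^{-1}$, where the product runs over the forks of its path. These probabilities sum to one. With (\ref{size}) we get
\[
\ln|\mathcal A|\le\beta V_*+\max_{x_0\in\mathcal A}\sum_{n<m}\ln\Bigl(1+e^{-\beta w_n^2|x_n-c|^2/4}\Bigr).
\]
It remains to show that $V_*\le144e^2N\varepsilon^2$. We may assume $V_*>0$.

\emph{Step 2: a martingale.} Use a second random descent. At a fork with $V=b^2+V''$, choose the child by a fair coin. At any other fork, go to the child with value $V'=V$. The value drops by at most $b^2$ at a toss, and is unchanged at all other steps. Hence on every possible path
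\begin{equation}\label{toss}
\sum_{\text{tosses}}b^2\ge V_* .
\end{equation}
The descent ends at a random $x_0\in\mathcal A$. Let $Y(\omega)$ be the windowed transform of its orbit, as in Lemma~\ref{taper}. Since $x_n$ determines all later terms, $M_n=\E[Y(\omega)\mid x_n]$ is a martingale as $n$ decreases from $m$ to $0$, and $M_0=Y(\omega)$. Its increments have the form
\[
M_n-M_{n+1}=\sum_{j\le n}d_{nj}e^{-ij\omega},\qquad
d_{nj}=w_j\bigl(\E[x_j\mid x_n]-\E[x_j\mid x_{n+1}]\bigr).
\]
Here $|d_{nn}|=b$ if $x_n$ was chosen by a toss at a fork of size $b$, and $d_{nn}=0$ otherwise. Put $S(\omega)^2=\sum_{n<m}|M_n-M_{n+1}|^2$.

\emph{Step 3: averaging over the frequency.} Fix a path, and let $P_n(\zeta)=\sum_{j\le n}d_{nj}\zeta^{n-j}$. Then $S(\omega)^2=\sum_n|P_n(e^{i\omega})|^2$ and $P_n(0)=d_{nn}$. The function $\ln\sum_n|P_n(\zeta)|^2$ is subharmonic. Its mean on the unit circle is therefore at least its value at $0$, and (\ref{toss}) gives $\langle\ln S\rangle\ge\frac12\ln V_*$.

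Now take expectations. We use in turn (\ref{burk}), the condition $\langle\ln\rho\rangle=0$, Jensen's inequality and Lemma~\ref{taper}:
\[
\tfrac12\ln V_*\le\bigl\langle\ln(6e\,\E|Y|)\bigr\rangle
=\bigl\langle\ln(6e\,\rho\,\E|Y|)\bigr\rangle
\le\ln\bigl(6e\,\E\langle\rho|Y|\rangle\bigr)
\le\ln\bigl(12e\sqrt N\,\varepsilon\bigr).
\]
This is the required bound on $V_*$.
\end{proof}

\subsection{Results}

\begin{theorem}[Lower bound for the spectrum]\label{floor}
Let $f$ be as in Section~2.1, and put $a=L^{-128}/(4000K)$. For every $0<\lambda\le\ln2$ and every $N\ge1$,
\[
\Leb\bigl\{x_0:\ \Lambda_N(x_0)\ge\lambda\ \text{ and }\ W_N(x)\le aF_L(\lambda)\bigr\}\le32\,N\,e^{-\lambda^2N}.
\]
The same bound holds with $W_N^\rho$ in place of $W_N$, for every weight $\rho$ and every $N\ge N_\rho$.
\end{theorem}

\begin{proof}
Choose
\[
p=\frac{\ln2}\lambda+128,\qquad\beta=\frac{144K^2L^{2p}}p,\qquad\varepsilon=\frac{L^{-p}}{144eK\sqrt p}.
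\]
Since $p\le100/\lambda$, we have $\varepsilon\ge aF_L(\lambda)$.

For $1\le m\le N$, let $B_m$ be the set of $x_0$ such that $W_N^\rho(x)\le\varepsilon$ and $m$ is the first time with $|(f^m)'(x_0)|\ge e^{\lambda N}$. These sets cover the set in the theorem. By the chain rule, every point of $B_m$ is $m$-expanding.

Apply Lemma~\ref{tree} to $\mathcal A=B_m\cap f^{-m}(z)$, when this set is nonempty. The first term of that lemma equals $N/p^2$. By (\ref{depth}),
\[
\beta w_n^2|x_n-c|^2/4=w_n^2L^{2(p-\tau_n)}/p ,
\]
so Lemma~\ref{sum} bounds the second term. Therefore
\[
\log_2|\mathcal A|\le\frac Np+\frac{11N}{p^2}+5\le\frac N{p-11}+5 .
\]
The change of variables formula now gives
\[
e^{\lambda N}\Leb(B_m)\le\int_{B_m}|(f^m)'|=\int_0^1|B_m\cap f^{-m}(z)|\,dz\le32\cdot2^{N/(p-11)} .
\]
Finally, with $\mu=117/\ln2$ we have $1+\mu\lambda\le118\le\mu$, so
\[
\lambda-\frac{\ln2}{p-11}=\frac{\mu\lambda^2}{1+\mu\lambda}\ge\lambda^2 .
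\]
Thus $\Leb(B_m)\le32e^{-\lambda^2N}$. Summing over $m$ completes the proof.
\end{proof}

From now on $f=f_r$, and $a$ is the absolute constant given by $L=4$ and $K=8$.

\begin{corollary}[Every band is occupied]\label{band}
Let $0<\lambda\le\ln2$, and let $r$ be any parameter with $\lambda_1(r)\ge\lambda$. Then for almost every $x_0$,
\begin{equation}\label{liminf}
\liminf_{N\to\infty}W_N(x)\ge aF(\lambda).
\end{equation}
For each arc $B$ of frequencies of length $2\pi\theta$, $0<\theta<1$, and almost every $x_0$,
\[
\liminf_{N\to\infty}N^{-3/2}\sum_{\omega_k\in B}|X_k|\ge\bigl(aF(\lambda)/2\bigr)^{1/\theta}.
\]
\end{corollary}

\begin{proof}
Fix a weight $\rho$ and $0<\lambda'<\lambda$. By (F1), almost every $x_0$ has $\Lambda_N\ge\lambda'$ for all large $N$. Theorem~\ref{floor} and the Borel--Cantelli lemma give $\liminf W_N^\rho\ge aF(\lambda')$ almost everywhere. Letting $\lambda'$ increase to $\lambda$ along a sequence proves (\ref{liminf}), and also its analogue for $W_N^\rho$.

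Put $\sigma=aF(\lambda)/2<1$ and take $0<\theta'<\theta$. The step function equal to $\sigma^{1-1/\theta'}$ on $B$ and to $\sigma$ elsewhere has a logarithm of positive mean. So there is a weight $\rho$ equal to $\sigma$ off $B$ and at most $\sigma^{1-1/\theta'}$ on $B$. Since $W_N\le1$,
\[
2\sigma\le\liminf W_N^\rho\le\sigma+\sigma^{1-1/\theta'}\liminf N^{-3/2}\sum_{\omega_k\in B}|X_k| .
\]
The last lower limit is thus at least $\sigma^{1/\theta'}$. Let $\theta'$ increase to $\theta$ along a sequence.
\end{proof}

\begin{corollary}[Location of the transition]\label{trans}
For $r\le r_\infty$, every orbit has $W_N\to0$. The number $r_\infty$ is the infimum of the parameters for which $\liminf W_N>0$ almost everywhere. For almost every $r$ and almost every $x_0$, one has $\liminf W_N>0$ if $\lambda_1(r)>0$, and $W_N\to0$ otherwise.
\end{corollary}

\begin{proof}
An orbit that converges to a cycle has $W_N\to0$ by (\ref{periodic}). Suppose that an orbit enters a cycle of $2^m$ intervals with disjoint interiors. Their lengths sum to at most one, so $\|x-y\|\le2^{-m/2}$ for some periodic $y$. The first claim now follows from (F4) and (\ref{periodic}). The second follows from the first, (F4), (F1) and (\ref{liminf}). The third follows from (F1)--(F3) and (\ref{liminf}).
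\end{proof}

\begin{theorem}[Sharpness]\label{sharp}
There is an absolute constant $A$ with the following property. For every $0<\lambda\le\ln2$ there exist a parameter $r$ with $\lambda_1(r)\ge\lambda$, an ordered parameter $r^*$, and nondegenerate intervals $J$ and $J^*$, such that
\[
\|x-x^*\|\le AF(\lambda)\qquad\text{and}\qquad\limsup_{N\to\infty}W_N(x)\le AF(\lambda)
\]
for every orbit $x$ of $f_r$ starting in $J$ and every orbit $x^*$ of $f_{r^*}$ starting in $J^*$.
\end{theorem}

The proof is an explicit construction and is given in the Appendix.

We can now compare the DFT with every other method. A \emph{test} is any sequence of functions $T_N:\mathbb R^N\to\{\text{order},\text{chaos}\}$, with no restriction on computational cost. It is applied to the first $N$ terms of measured data $y$. It may depend on $\lambda$, but it is not told $r$ or $x_0$.

We say that a test \emph{tolerates error $\eta$ at level $\lambda$} if the following holds for every $r$, almost every $x_0$, and every sequence $y$ with $\|y-x\|\le\eta$:
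\begin{itemize}
\item if $r$ is ordered, the answer is ``order'' for all large $N$;
\item if $\lambda_1(r)\ge\lambda$, the answer is ``chaos'' for all large $N$.
\end{itemize}

\begin{theorem}[Optimality of the DFT]\label{noise}
Let $0<\lambda\le\ln2$. The test that answers ``chaos'' exactly when $W_N(y)>aF(\lambda)/2$ tolerates error $aF(\lambda)/3$ at level $\lambda$. No test tolerates error $AF(\lambda)$ at level $\lambda$.
\end{theorem}

\begin{proof}
Let $\|y-x\|\le aF(\lambda)/3$. If $r$ is ordered, then (F2) and (\ref{periodic}) give $\limsup W_N(y)\le aF(\lambda)/3$ for almost every $x_0$. If $\lambda_1(r)\ge\lambda$, then (\ref{liminf}) and (\ref{stable}) give $\liminf W_N(y)\ge2aF(\lambda)/3$ for almost every $x_0$. This proves the first claim.

Suppose that some test tolerates error $AF(\lambda)$. Take $r$, $r^*$, $J$ and $J^*$ from Theorem~\ref{sharp}. Choose $x_0\in J$ and $x_0^*\in J^*$ outside the exceptional null sets of the test. The data $y=x$ are an exact measurement of the chaotic orbit $x$, and also an admissible measurement of the ordered orbit $x^*$. The test would have to give both answers for all large $N$, which is impossible.
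\end{proof}

\section{Discussion of the results}

Corollary~\ref{trans} gives a precise form to the observation in \cite{FOL}: the amplitude spectrum locates the onset of chaos exactly at $r_\infty$. The correctness of a spectral test at almost every parameter was already known for the $0$--$1$ test \cite{GM09}. What is new here is the height of the spectrum, the bound at finite $N$ uniformly over all parameters, and the optimality. The theorems of \cite{MG08,GM16} give positivity at individual frequencies, which we do not claim; our bounds concern averages over bands.

The inequality (\ref{liminf}) can also be read as a bound on the exponent. For a typical orbit at a chaotic parameter, put $W=\liminf W_N$. Then, uniformly in $r$,
\[
\lambda_1(r)\le\frac{2(\ln2)^2+o(1)}{\ln(1/W)}\qquad(W\to0).
\]
By Theorem~\ref{sharp}, the constant $2(\ln2)^2$ cannot be lowered. The extremal series are not those of the period-doubling cascade, where the scaling laws of \cite{HZ,Farmer} predict a noise level that falls only as a power of $\lambda_1$. They occur in windows near $r=4$, where the orbit makes one binary choice every $p$ steps, at a spatial scale $4^{-p}$. This gives an exponent close to $(\ln2)/p$ and a root-mean-square deviation from periodicity of order $4^{-p}/\sqrt p$, which explains both factors of $F$.

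The guarantee against missed chaos does not need very long records. The exceptional set in Theorem~\ref{floor} is small once $N$ exceeds a suitable multiple of $\lambda^{-2}\ln(2/\lambda)$, whatever the value of $r$. The opposite guarantee, $W_N\to0$ for ordered motion, is asymptotic, and its rate depends on the period and on the transient.

The results have three further limitations. First, the constant $a$ is explicit but extremely small, since we made no attempt to optimize it. The theorems determine the dependence on $\lambda$, and do not supply a practical threshold for a record of 1024 points. Second, Theorem~\ref{noise} concerns arbitrary errors of bounded mean square. Independent errors with a known distribution pose a different problem. Third, we do not claim that a positive $W$ implies a positive exponent at every parameter. The converse in Corollary~\ref{trans} leaves out a null set of parameters, and quadratic maps with very irregular statistical behaviour are known to exist \cite{HK}.

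\section{Conclusions}

For any $C^2$ unimodal map, a positive Lyapunov exponent forces a definite mean amplitude in the DFT of a finite record, outside an exponentially small set of initial conditions. In the logistic family, the least possible amplitude at exponent $\lambda$ or more has exact order $\sqrt\lambda\,\exp(-2(\ln2)^2/\lambda)$. The same expression is the order of the measurement error at which this chaos becomes indistinguishable from periodic motion. Up to a constant factor, no method of analysis tolerates more error than a threshold on the output of one FFT.

\section{Appendix: proof of Theorem \ref{sharp}}

The change of variable $u=r(1/2-x)$ turns $f_r$ into $q(u)=u^2-\gamma$, where $r=1+\sqrt{1+4\gamma}$. Fix an integer $p\ge20$ and let $\gamma\in[2-1/p,2]$. The fixed point $\alpha=r/2$ satisfies $\alpha^2-\alpha=\gamma$. Hence
\[
\alpha\le2,\qquad\alpha-\gamma=\frac{\alpha(2-\gamma)}{1+\alpha}\ge\frac{2-\gamma}2 .
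\]

\emph{Estimates for the inverse branch.} The map $h_\gamma(v)=\sqrt{v+\gamma}$ sends $[-1/2,\alpha]$ into $[1.2,\alpha]$, fixes $\alpha$, and has $0<h_\gamma'\le5/12$. So $0\le\alpha-h_\gamma^j(v)\le3(5/12)^j$. On $I=[-1/2,1/2]$ put $H_\gamma=h_\gamma^{p-1}$. Then
\[
H_\gamma'(v)=4^{1-p}\prod_{j=1}^{p-1}\bigl(h_\gamma^j(v)/2\bigr)^{-1}.
\]
Each $h_\gamma^j(v)/2$ lies in $[0.6,1]$, and $\sum_{j=1}^{p-1}(2-h_\gamma^j(v))\le1+15/7$. Using $\ln(1-s)\ge-2s$ for $0\le s\le0.4$, and the contraction of $h_\gamma$, we obtain for $v,v'\in I$
\begin{equation}\label{H}
4^{1-p}\le H_\gamma'(v)\le100\cdot4^{-p},\qquad|\ln H_\gamma'(v)-\ln H_\gamma'(v')|\le|v-v'| .
\end{equation}
Also $\partial_\gamma h_\gamma^j=(1+\partial_\gamma h_\gamma^{j-1})/(2h_\gamma^j)$, so induction gives
\begin{equation}\label{dgamma}
0\le\partial_\gamma h_\gamma^j(v)\le5/7 .
\end{equation}

\emph{Choice of the two parameters.} For $v\in I$, the function $\gamma\mapsto H_\gamma(v)-\gamma$ has derivative at most $-2/7$. It is negative at $\gamma=2$. At $\gamma=2-1/p$ it is at least $1/(2p)-3(5/12)^{p-1}>0$. So it has a unique zero $\gamma(v)$, and by (\ref{H}),
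\begin{equation}\label{lip}
|\gamma(v)-\gamma(v')|\le350\cdot4^{-p}|v-v'| .
\end{equation}
Let $r^*$ correspond to $\gamma^*=\gamma(0)$. At this parameter $q(0)=-H_{\gamma^*}(0)$, so $q^p(0)=0$. The critical point is periodic, and $r^*$ is ordered.

The function
\[
t\longmapsto\frac{H_{\gamma(t)}(t)-H_{\gamma(t)}(-t)}t-t
\]
is continuous on $(0,1/2]$. By (\ref{H}) it lies between $8\cdot4^{-p}-t$ and $200\cdot4^{-p}-t$. It therefore has a zero $t$ with $0<t\le200\cdot4^{-p}$. Let $r$ correspond to $\gamma=\gamma(t)$, and write $H=H_\gamma$. Then
\[
H(t)=\gamma,\qquad H(t)-H(-t)=t^2 .
\]
For each $u\in[-t,t]$ there is thus a unique $v\in[-t,t]$ with
\begin{equation}\label{uv}
u^2=H(t)-H(v),\qquad t^2-u^2=H(v)-H(-t).
\end{equation}
The next $p$ iterates of $u$ are
\begin{equation}\label{block}
-h_\gamma^{p-1}(v),\ h_\gamma^{p-2}(v),\ \dots,\ h_\gamma(v),\ v .
\end{equation}
So $g=q^p$ maps $[-t,t]$ into itself, with $g(u)=v$, $g(0)=t$ and $g(\pm t)=-t$.

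\emph{The exponent.} From (\ref{uv}), $g'(u)=-2u/H'(v)$. For $0<|u|<t$, the mean value theorem and (\ref{H}) give
\[
g'(u)^2\,\frac{t^2-u^2}{t^2-v^2}
=\frac4{H'(v)^2}\cdot\frac{H(t)-H(v)}{t-v}\cdot\frac{H(v)-H(-t)}{v+t}\ge4e^{-4t}.
\]
All but countably many $u$ never reach $\pm t$ under $g$. For these points,
\[
|(g^n)'(u)|\ge(2e^{-2t})^n\sqrt{\frac{t^2-g^n(u)^2}{t^2-u^2}} .
\]
The fixed point $-t$ is repelling, because $t^2=H(t)-H(-t)\ge2te^{-2t}H'(-t)$ gives $g'(-t)\ge4e^{-2t}>1$. For these $u$, therefore, $g^n(u)$ does not tend to $-t$. Since $g(\pm t)=-t$, it follows that $|g^n(u)|$ does not tend to $t$. The square root is thus bounded away from zero along a subsequence. By (F1),
\[
\lambda_1(r)\ge\frac{\ln2-2t}p\ge\frac{\ln2}{p+1}.
\]

\emph{The distance.} Let $J$ be the interval of initial conditions corresponding to $[-t,t]$. Let $y$ be the periodic orbit of $f_{r^*}$ that starts at $1/2$. Let $J^*$ be a neighbourhood of $1/2$ so small that its orbits satisfy $x_n^*-y_n\to0$.

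The orbit $y$ repeats the block (\ref{block}) with $\gamma^*$ in place of $\gamma$ and with $v=0$. By (\ref{dgamma}) and the contraction of $h_\gamma$,
\[
|h_\gamma^j(v)-h_{\gamma^*}^j(0)|\le(5/12)^jt+|\gamma-\gamma^*| .
\]
We have $|r-r^*|\le|\gamma-\gamma^*|$, so returning to the variable $x=1/2-u/r$ adds at most another $|\gamma-\gamma^*|$. By (\ref{lip}), the sum of $(x_n-y_n)^2$ over one block is at most
\[
t^2\sum_{j=0}^{p-1}\bigl((5/12)^j+700\cdot4^{-p}\bigr)^2\le3t^2 .
\]
Consequently
\[
\|x-x^*\|=\|x-y\|\le350\cdot4^{-p}/\sqrt p ,
\]
and by (\ref{periodic}) the same quantity bounds $\limsup W_N(x)$.

\emph{Choice of $p$.} If $\lambda\le(\ln2)/21$, take $p=\lfloor(\ln2)/\lambda\rfloor-1\ge20$. Then $\lambda_1(r)\ge\lambda$. Moreover $p\ge(\ln2)/\lambda-2\ge(\ln2)/(2\lambda)$, so $4^{-p}/\sqrt p\le28F(\lambda)$.

If $(\ln2)/21<\lambda\le\ln2$, take $r=4$, for which $\lambda_1=\ln2$, and $r^*=2$. Both quantities in the theorem are then at most $1$, while $F(\lambda)\ge F((\ln2)/21)$. A sufficiently large absolute constant $A$ covers both cases. \qed

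\end{document}
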